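\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cH}{\mathcal H}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\stirlingii}{\genfrac{\{}{\}}{0pt}{}}

\title[Sums of singular series, one element at a time]{Sums of singular series with large sets,\\ one element at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gallagher proved that the Hardy--Littlewood singular series has mean value $1$ over the $k$-element subsets of $[1,h]$, for fixed $k$ and $h\to\infty$. Kuperberg extended this, with a power-saving error term, to $k=O((\log h)^{1-\delta})$ for any $\delta>\frac12$. We give a one-page proof of Kuperberg's theorem, using only the Chinese Remainder Theorem, Bernoulli's inequality and Mertens' estimate. The key observation is that a truncated singular series, viewed as a function of one element, is proportional to an average of indicator functions of residue classes. The proof allows every $\delta>0$ and saves every power of $h$ below the first.
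\end{abstract}
\maketitle

\section{Introduction}

For a set $\cH=\{h_1,\dots,h_k\}$ of $k$ integers, write $\nu_{\cH}(p)$ for the size of its image modulo a prime $p$. Hardy and Littlewood predicted that $n+h_1,\dots,n+h_k$ are simultaneously prime for $(\fS(\cH)+o(1))x/(\log x)^k$ integers $n\le x$, where
\[
\fS(\cH)=\prod_p\frac{1-\nu_{\cH}(p)/p}{(1-1/p)^k}
\]
is the singular series. To pass from this prediction to the statistics of primes in intervals of length $h$, one must estimate
\[
T_k(h):=\sum_{\substack{1\le h_1,\dots,h_k\le h\\ \text{distinct}}}\fS(\{h_1,\dots,h_k\}).
\]
For fixed $k$, Gallagher \cite{Gallagher} proved that $T_k(h)\sim h^k$, which leads to a Poisson law. The finer estimates of Montgomery and Soundararajan \cite{MS} give
\begin{equation}\label{eq:MS}
T_k(h)=h^k-\binom k2h^{k-1}\log h+O_k(h^{k-1}).
\end{equation}

The tail of the Poisson law involves values of $k$ that grow with $h$. Kuperberg \cite[Theorem 1.1]{Kuperberg} proved that for each $\delta>\frac12$ there is a $\beta>0$ such that $T_k(h)=h^k+O(h^{k-\beta})$ whenever $k=O((\log h)^{1-\delta})$. Our purpose is to give a short proof of that theorem, which we obtain in a stronger form.

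\begin{theorem}\label{thm:main}
Fix any $\delta>0$ and any $0<\beta<1$. For integers $h\ge2$ and $k\ge 1$ with $k=O((\log h)^{1-\delta})$,
\[
T_k(h)=h^k+O(h^{k-\beta}).
\]
The implied constant depends only on $\delta$, $\beta$, and the constant in the hypothesis on $k$.
\end{theorem}

By \eqref{eq:MS}, one cannot take $\beta=1$, even for $k=2$. Theorem \ref{thm:main} is an immediate consequence of an explicit inequality.

\begin{theorem}\label{thm:explicit}
Let $h\ge2$ and $k\ge1$ be any integers, and put $L=\prod_{p\le h}(1-1/p)^{-1}$. Then
\[
|T_k(h)-h^k|\le 3k\,(hL)^{k-1}.
\]
\end{theorem}

Mertens' estimate $L\ll\log h$ \cite[Theorem 2.7(e)]{MV} shows that the right side is at most $h^{k-1+\theta+o(1)}$ when $k\le\theta\log h/\log\log h$. Thus a power saving persists in this larger range for each fixed $0<\theta<1$. Both theorems are proved in full in Section \ref{sec:averages}.

Kuperberg's proof follows Gallagher's. It expands the Euler product into a series over squarefree moduli, bounds the tail using Rankin's trick and the prime factors of $\prod_{i<j}(h_i-h_j)$, and counts tuples by the number of classes they occupy modulo each prime. Two short proofs of Gallagher's own theorem are known, but neither saves a power of $h$. Ford \cite{Ford} cuts the Euler product at $\frac12\log h$ and obtains a relative error $O_k(1/\log\log h)$. Pintz \cite{Pintz} adds one element at a time: cutting at $\frac56\log h$, he shows that $\fS(\cH\cup\{n\})/\fS(\cH)$ has mean $1+O(\varepsilon)$ over $n\le h$ once $h\ge\exp(k^{1/\varepsilon})$. In both proofs the truncated product has period less than $h$, and the discarded primes are responsible for the large error.

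Pintz's argument is the closest to ours. The induction on $k$, and the exact computation of the mean over a full period, are taken from it; a related one-variable average was treated by Gallagher's method in \cite{WuFeng}. What we add is Lemma \ref{lem:one}, where positivity controls the sum over an incomplete period, however long that period is. We can therefore keep every prime $p\le h$. The other primes contribute a factor that does not depend on the tuple, so no divisors of the differences $h_i-h_j$ need be considered. When $\cH$ has one element, the positivity is classical: it is the expansion of $\fS(\{0,n\})$ as a divisor sum with nonnegative coefficients. Cutting the product at the length of the interval is also a familiar way to bound an individual singular series; see for example \cite{Leung}.

Sums with growing $k$ can also be studied through the random sieve of Banks, Ford, and Tao \cite{BFT}, in which our quantity $\rho(\cH)$ below is the probability that $\cH$ survives. Jha \cite{Jha} combines that model with sieve bounds and concentration inequalities. Freiberg \cite{Freiberg} combines a finite sieve with precise estimates for low moments to control alternating sums of singular series of growing order. These papers obtain finer conclusions about primes than we do, but our proof needs none of their inputs.

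To finish, we record what Theorem \ref{thm:explicit} gives in Kuperberg's application to the distribution of primes. The hypothesis is the following form of the prime tuples conjecture.

\begin{conjecture}[{\cite[Conjecture 1.3]{Kuperberg}}]\label{conj:HL}
For some absolute $0<\varepsilon<1$, the estimate
\[
\#\{n\le x: n+h_1,\dots,n+h_k\text{ all prime}\}=\fS(\cH)\int_2^x\frac{dt}{(\log t)^k}+O(x^{1-\varepsilon})
\]
holds uniformly over sets $\cH=\{h_1,\dots,h_k\}\subset[0,(\log x)^2]$ with $k\le(\log\log x)^3$ and $\fS(\cH)\ne0$.
\end{conjecture}

\begin{theorem}\label{thm:moments}
Suppose that Conjecture \ref{conj:HL} holds. Let $x$ and $h=\lambda\log x$ tend to infinity with $h\le(\log x)^2$, and let $r=o(\log h/\log\log h)$ be a positive integer. Then
\[
m_r(x,h):=\frac1x\sum_{n\le x}(\pi(n+h)-\pi(n))^r\sim\sum_{\ell=1}^r\stirlingii r\ell\lambda^\ell,
\]
where $\stirlingii r\ell$ counts the partitions of an $r$-element set into $\ell$ nonempty blocks.
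\end{theorem}

\begin{corollary}\label{cor:tail}
Suppose that Conjecture \ref{conj:HL} holds, let $x,h,\lambda$ be as in Theorem \ref{thm:moments}, and put $\lambda_*=\max(\lambda,1)$. If $1\le k=o(\lambda_*\log h/\log\log h)$, then
\[
\#\{n\le x:\pi(n+h)-\pi(n)\ge k\}\ll x\exp\Big(-\frac{k}{e\lambda_*}\Big).
\]
\end{corollary}

These correspond to \cite[Theorem 1.4 and Corollary 1.5]{Kuperberg}, with longer ranges for $r$ and $k$; the condition $h\le(\log x)^2$ keeps the tuples within the scope of the conjecture. The deductions in Section \ref{sec:moments} are those of Gallagher and Kuperberg, and play no part in the proof of Theorem \ref{thm:main}. We do not revisit the separate upper bounds in \cite{Kuperberg} for unrestricted $k$, or its unconditional sieve results.

\section{Averages over large sets}\label{sec:averages}

Fix an integer $h\ge2$, and note that $L=\prod_{p\le h}\frac p{p-1}\ge2$. For a finite set $\cH\subset\Z$, define
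\[
\rho(\cH):=\prod_{p\le h}\Big(1-\frac{\nu_{\cH}(p)}p\Big).
\]
Then $\rho(\varnothing)=1$, and $0\le L\rho(\cH)\le1$ when $\cH$ is nonempty. We first sum over a single new element.

\begin{lemma}\label{lem:one}
For every finite set $\cH\subset\Z$,
\[
\Big|L\sum_{n=1}^h\rho(\cH\cup\{n\})-h\rho(\cH)\Big|\le1.
\]
\end{lemma}

\begin{proof}
Write $\nu_p=\nu_{\cH}(p)$. We may assume that $\nu_p\le p-1$ for all $p\le h$, since otherwise every term vanishes. For each $p\le h$, form a list of $p-1$ residue classes: the $\nu_p$ classes modulo $p$ that meet $\cH$, together with $p-1-\nu_p$ copies of $\Z$, regarded as a class modulo $1$. An integer $n$ lies in $p-\nu_p$ entries of this list if it is congruent modulo $p$ to an element of $\cH$, and in $p-1-\nu_p$ entries if it is not. In both cases it lies in exactly $p-\nu_{\cH\cup\{n\}}(p)$ entries.

Choose one entry from each list, uniformly and independently, and let $A$ be their intersection. By the Chinese Remainder Theorem, $A$ is a single residue class modulo $q$, the product of the chosen moduli. By independence,
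\begin{align*}
\mathbb P(n\in A)&=\prod_{p\le h}\frac{p-\nu_{\cH\cup\{n\}}(p)}{p-1}=L\rho(\cH\cup\{n\}),\\
\mathbb E\Big(\frac1q\Big)&=\prod_{p\le h}\frac{(p-1-\nu_p)+\nu_p/p}{p-1}=\prod_{p\le h}\Big(1-\frac{\nu_p}p\Big)=\rho(\cH).
\end{align*}
Every class $A$ modulo $q$ satisfies $-1\le\#(A\cap[1,h])-h/q\le1$. Taking expectations gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
If $k>h$, then $T_k(h)=0$ and $h^k\le kh^{k-1}$, so we may assume that $k\le h$. Put $U_0=1$, and for $1\le j\le k$ put
\[
U_j:=\Big(\frac Lh\Big)^j\sum_{\substack{1\le h_1,\dots,h_j\le h\\ \text{distinct}}}\rho(\{h_1,\dots,h_j\}).
\]
Apply Lemma \ref{lem:one} to $\cH=\{h_1,\dots,h_{j-1}\}$. Each of the $j-1$ terms with $n\in\cH$ contributes $L\rho(\cH)\le1$, and removing them leaves
\[
\Big|L\sum_{\substack{1\le n\le h\\ n\notin\cH}}\rho(\cH\cup\{n\})-h\rho(\cH)\Big|\le j.
\]
Sum this over the at most $h^{j-1}$ tuples $(h_1,\dots,h_{j-1})$ of distinct integers in $[1,h]$, and multiply by $L^{j-1}/h^j$. The result is $|U_j-U_{j-1}|\le jL^{j-1}/h$. Since $L\ge2$, it follows that
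\begin{equation}\label{eq:U}
|U_k-1|\le\frac kh\sum_{j=1}^kL^{j-1}\le\frac{2kL^{k-1}}h.
\end{equation}

Distinct integers in $[1,h]$ remain distinct modulo every $p>h$. Hence
\[
T_k(h)=c\,h^kU_k,\qquad\text{where}\qquad c:=\prod_{p>h}\frac{1-k/p}{(1-1/p)^k}.
\]
Bernoulli's inequality gives $(1-1/p)^k\ge1-k/p$ and $(1-1/p)^{-k}\ge1+k/p$. As $p>k$, each factor of $c$ is therefore positive and lies between $1-k^2/p^2$ and $1$. Thus $0\le c\le1$ and $1-c\le\sum_{p>h}k^2/p^2\le k^2/h$. By \eqref{eq:U} and the inequality $k\le2^{k-1}\le L^{k-1}$,
\[
\Big|\frac{T_k(h)}{h^k}-1\Big|\le c\,|U_k-1|+(1-c)\le\frac{2kL^{k-1}+k^2}{h}\le\frac{3kL^{k-1}}h.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $L\ll\log h$ by Mertens' estimate,
\[
3kL^{k-1}\le(3L)^k=\exp\big(O((\log h)^{1-\delta}\log\log 3h)\big)\ll h^{1-\beta}.
\]
Now apply Theorem \ref{thm:explicit}.
\end{proof}

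\section{Proof of Theorem \ref{thm:moments} and the tail bound}\label{sec:moments}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
Expand the $r$th power, and group the terms according to which shifts coincide. This gives $m_r(x,h)=\sum_{\ell=1}^r\stirlingii r\ell F_\ell$, where
\[
F_\ell:=\frac1x\sum_{\substack{1\le h_1,\dots,h_\ell\le h\\ \text{distinct}}}\#\{n\le x:n+h_1,\dots,n+h_\ell\text{ all prime}\}.
\]
It suffices to show that $F_\ell\sim\lambda^\ell$ uniformly for $\ell\le r$. For large $x$ we have $\ell\le\log h\le2\log\log x$, so Conjecture \ref{conj:HL} applies. Its estimate also holds for tuples with $\fS(\cH)=0$. Indeed, such a tuple covers all classes modulo some prime $p$, so some $n+h_i$ must equal $p$, and at most $\ell$ values of $n$ are counted. Therefore
\[
F_\ell=\frac{T_\ell(\lfloor h\rfloor)}x\int_2^x\frac{dt}{(\log t)^\ell}+O(h^\ell x^{-\varepsilon}).
\]
The error is $o(\lambda^\ell)$, because $(\log x)^\ell=\exp(O((\log\log x)^2))$. For the same reason, the range $t\le x\exp(-\sqrt{\log x})$ contributes $o(x/(\log x)^\ell)$ to the integral. On the remaining range $(\log t)^\ell\sim(\log x)^\ell$, so the integral is asymptotic to $x/(\log x)^\ell$. Finally, Theorem \ref{thm:explicit} gives $T_\ell(\lfloor h\rfloor)\sim\lfloor h\rfloor^\ell\sim h^\ell$. All of these estimates are uniform for $\ell\le r$.
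\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tail}]
Let $r=\lfloor k/(e\lambda_*)\rfloor$. The bound is trivial if $r=0$, so suppose that $r\ge1$. An $r$-element set has at most $r^r$ partitions, so Theorem \ref{thm:moments} gives $m_r(x,h)\ll(\lambda_*r)^r\le(k/e)^r$. By Markov's inequality, the number of $n$ in question is at most
\[
xk^{-r}m_r(x,h)\ll xe^{-r}\ll x\exp\Big(-\frac k{e\lambda_*}\Big).\qedhere
\]
\end{proof}

\end{document}
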